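\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\FPC}{\mathrm{FPC}}
\newcommand{\FOp}{\mathrm{FO}^{+}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\monPC}{\textup{mon-PC}}
\newcommand{\Cinf}[1]{\mathrm{C}^{#1}_{\infty\omega}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\ml}{ml}
\DeclareMathOperator{\inp}{in}

\begin{document}

\title[The Monomial Calculus Captures FPC]{A Short Proof that the Monomial Calculus\\ Captures Fixed-Point Logic with Counting}
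\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"adel, Grohe, Pago and Pakusa proved that the \emph{bounded-degree monomial calculus} over the rationals is exactly as expressive as \emph{fixed-point logic with counting} (FPC). They also proved that degree-$k$ refutability in the full \emph{polynomial calculus} can be expressed in infinitary counting logic with $O(k)$ variables. We give a short proof of both results. The upper bounds come from one averaging lemma, which moves proof search to an ordered structure, so that no linear algebra has to be formalised in logic. The simulation of FPC uses one family of variables and two axiom schemes.

Their main theorem further asserts that the degree-$k$ calculus with coefficients of at most $n^b$ bits captures FPC. We show that this clause is false as stated, and that it becomes true if a polynomial gap in the number of bits is allowed.
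\end{abstract}

\maketitle

\section{Introduction}

Which properties of a finite structure can be decided by writing down a system of polynomial equations and searching for a refutation of small degree? Gr\"adel, Grohe, Pago and Pakusa~\cite{GGPP} made this question precise by associating a logic $\FOp(\mathrm{Prop})$ with a proof system $\mathrm{Prop}$. This is first-order logic with a number sort and with a quantifier that tests whether a definable system is refutable in $\mathrm{Prop}$.

Over $\QQ$ they consider three proof systems: the degree-$k$ polynomial calculus $\PC_k$, the weaker monomial calculus $\monPC_k$, and the restriction $\PC_{k,b}$ of $\PC_k$ to coefficients with at most $n^b$ bits, where $n$ is the number of variables. Their main theorem \cite[Theorem~4.11, collecting Theorems~4.8--4.10]{GGPP} says that, for every $k\ge2$,
\begin{equation}\label{eq:main}
\FOp(\monPC_k)=\FPC\le\FOp(\PC_k)<\Cinf{\omega},
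\end{equation}
that $O(k)$ variables suffice to define $\PC_k$-refutability,\footnote{In \cite{GGPP} the chain ends with $\Cinf{O(k)}$. As $\FOp(\PC_k)$ contains all of first-order logic, the bound on the variables has to refer to the refutability problem itself, as it does in their Theorem~4.10.} and that
\begin{equation}\label{eq:bits}
\FOp(\PC_{k,b})=\FPC .
\end{equation}

The original proof of the upper bounds develops linear algebra over unordered index sets inside $\FPC$. It needs formulas for rational matrix arithmetic, for the solvability of linear systems~\cite{DGHL}, for their solution spaces, and for compressing generating sets. The converse direction passes through the threshold games of~\cite{GH} and counts by means of a matching gadget. We prove~\eqref{eq:main}, including the bound on the variables, without any of these ingredients.

In Section~\ref{sec:mon} we treat the monomial calculus. We colour pairs of monomials with the Weisfeiler--Leman algorithm, and replace a polynomial with coefficient vector $u$ by the matrix $uu^T$, averaged over the colour classes. Lemma~\ref{lem:avg} shows in a few lines that this average determines whether $u$ has been derived. The colours are ordered, so ordinary Gaussian elimination does the rest. In the other direction, the assertion ``if $Y$, then exactly $j$ of $T_1,\dots,T_r$ are true'' is expressed by the single equation $Y(T_1+\dots+T_r-j)=0$. This suffices to evaluate any $\FPC$-sentence.

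In Section~\ref{sec:full} we turn to the full calculus. Changing one line of the search procedure completes the proof of~\eqref{eq:main}. We do not prove~\eqref{eq:bits}, because it is false: for all $k\ge2$ and $b\ge1$, refutability in $\PC_{k,b}$ is not even definable in $\Cinf{\omega}$ (Theorem~\ref{thm:false}). Instead, a third variant of the same procedure gives a class $\cK$ and a constant $b'$ with
\[
\PC_{k,b}\subseteq\cK\subseteq\PC_{k,b'}\qquad\text{and}\qquad\FOp(\cK)=\FPC
\]
(Theorem~\ref{thm:gap}). A reader interested only in~\eqref{eq:main} can stop after Section~\ref{sec:unres}. The separate results of~\cite{GGPP} on resolution and on finite fields are not considered here.

\subsection*{Related work}
The closest work is~\cite{GGPP} and its conference version~\cite{GPP}. From there we keep the idea of having a variable for each possible number of true inputs of a gate. We also keep the plan of closing a linear space under multiplication by variables, which goes back to Clegg, Edmonds and Impagliazzo~\cite{CEI}. The monomial calculus is due to Berkholz and Grohe~\cite{BG}, who related it to the Weisfeiler--Leman algorithm for graph isomorphism. Passing to an ordered invariant and unfolding fixed points into circuits are standard methods, see Otto~\cite{Otto} and Anderson and Dawar~\cite{AD}.

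Averaging has many precedents. It is used for linear programs in~\cite{ADH,GKMS}, and in the proof by Atserias and Fijalkow~\cite{AF} that degree-$k$ Sums-of-Squares provability is definable in $\Cinf{O(k)}$. In~\cite{DGKP}, algebraic proofs are averaged over a group. Our average is the orthogonal projection onto a coherent algebra~\cite{WL,Higman}, a familiar operation in semidefinite programming~\cite{BGSV,PP}. Coherent algebras are used together with counting logic in~\cite{DGP}. Lemma~\ref{lem:avg} rests on the classical fact that a right ideal of a matrix $*$-algebra is generated by an orthogonal projection. The step from $u$ to $uu^T$ resembles the squaring of proof lines in~\cite{Berkholz}. What we add is the observation that the entire proof search can be carried out on right ideals of one coherent algebra.

\section{Preliminaries}

All structures are finite and relational, and all polynomials have rational coefficients.

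\subsection{Counting Logics and Lindstr\"om Quantifiers}
The logic $\FPC$ is inflationary fixed-point logic with counting terms and a second sort $(\mathbb N,+,\cdot,0,1)$. Every numeric variable has a range that is polynomially bounded in the size of the structure. Omitting fixed points gives $\FOp$. We write $\Cinf{\ell}$ for infinitary logic with counting quantifiers and $\ell$ variables, and $\Cinf{\omega}$ for the union over all~$\ell$.

For a class $\cK$ of structures, $\FOp(\cK)$ extends $\FOp$ by a quantifier saying that the structure defined by a given interpretation belongs to $\cK$. Interpretations may use parameters, numeric components and congruences, and the quantifier may be nested. We use the following textbook facts~\cite{Immerman,Otto}.

\begin{itemize}
\item[(F1)] Every polynomial-time property of definable relations on the number sort is definable in $\FPC$ (the Immerman--Vardi Theorem).
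\item[(F2)] An $\FPC$-formula with $\ell$ variables, with fixed values for its free numeric variables, is equivalent to a $\Cinf{O(\ell)}$-formula. A class closed under $\Cinf{\ell}$-equivalence is definable in $\Cinf{\ell}$.
\item[(F3)] $\FPC$ and $\Cinf{\omega}$ are closed under interpretations. In particular, if one of them defines $\cK$, then it contains $\FOp(\cK)$.
\end{itemize}

\subsection{The Polynomial Calculus}
A \emph{system} is a finite set $\cP\subseteq\QQ[\cX]$ of \emph{axioms} that includes the Boolean axioms $X^2-X$ for $X\in\cX$. We put $n=|\cX|$ and assume $n\ge2$ to avoid trivialities.

A \emph{$\PC_k$-derivation} is a sequence of polynomials of degree at most $k$. Each is an axiom, a linear combination of two earlier lines, or a product $Xf$ of a variable and an earlier line $f$. It is a \emph{refutation} if it ends with~$1$. In $\monPC_k$, the product $Xf$ may be formed only if $f$ is a monomial, or a monomial times an axiom. This is \cite[Definition~4.1]{GGPP}; we keep the Boolean axioms explicit and do not multilinearise.

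In $\PC_{k,b}$, for $b\ge1$, every coefficient must be a fraction whose numerator and denominator have absolute value at most
\[
h=2^{n^b}-1 .
\]
We call such numbers \emph{admissible}. Our results hold whether or not the scalars in linear combinations must be admissible as well.

\subsection{Representing Polynomial Systems as Relational Structures}
As in~\cite{GGPP}, a system is given by a structure with elements for its variables, axioms and monomials, and with a linearly ordered set of bit positions for writing coefficients as binary fractions. The valid encodings form a first-order definable class. For $j\le k$, the bits of the coefficient of $X_1\cdots X_j$ in an axiom $p$ are first-order definable from $(p,X_1,\dots,X_j)$ with $O(k)$ variables, and so is the condition $\deg p\le j$. The name of a calculus also denotes the class of encodings of systems that it refutes.

\section{The Monomial Calculus and Fixed-Point Logic with Counting}\label{sec:mon}

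Fix $k\ge2$. We first attach to every system a matrix algebra with an ordered basis. We then search for refutations in this algebra, and finally show that the monomial calculus can evaluate $\FPC$-sentences.

\subsection{The Coherent Algebra of a System}
Let $M$ be the set of monomials of degree at most $k$, and $M_<$ the set of those of degree less than $k$. Let $N$ be the set of pairs $(m,p)\in M\times\cP$ with $\deg(mp)\le k$, and put
\[
\Omega=M\uplus N\uplus(M_<\times\cX).
\]
We regard a polynomial of degree at most $k$ as a vector in $\QQ^\Omega$ supported on $M$. Define four $\Omega\times\Omega$-matrices by
\begin{gather*}
B\bigl(m',(m,p)\bigr)=\text{the coefficient of $m'$ in $mp$},\\
R\bigl(m,(m,X)\bigr)=L\bigl(Xm,(m,X)\bigr)=S\bigl((m',X),(m,X)\bigr)=1,
\end{gather*}
all other entries being zero. Thus $B$ lists the multiples $mp$ of the axioms as its columns.

The other three matrices express the multiplication rule. Call a matrix $C$ \emph{low} if it is supported on $M_<\times M_<$, and in that case let
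\[
\Lift(C)=L\bigl((R^TCR)\circ S\bigr),
\]
where $\circ$ is the entrywise product. The entry of $(R^TCR)\circ S$ at $((m',X'),(m,X))$ is $C(m',m)$ if $X'=X$, and zero otherwise. Hence
\begin{equation}\label{eq:lift}
\text{column $(m,X)$ of $\Lift(C)$ is $X$ times column $m$ of $C$,}
\end{equation}
and the remaining columns of $\Lift(C)$ vanish.

Now apply the Weisfeiler--Leman algorithm to $\Omega^2$. The initial colour of $(x,y)$ records whether $x=y$, which of $x$ and $y$ are monomials and of what degree, and the entries of $B,R,L,S$ at $(x,y)$ and $(y,x)$. A round of refinement adds to the colour of $(x,y)$, for all colours $i$ and $j$, the number of $z$ such that $(x,z)$ has colour $i$ and $(z,y)$ has colour~$j$. We stop when no class splits.

Let $A_1,\dots,A_d$ be the $0/1$-matrices of the final colour classes, and let $\cA$ be their $\QQ$-span. Since no class splits, $A_iA_j=\sum_l\gamma_{ij}^lA_l$ for integers $0\le\gamma_{ij}^l\le|\Omega|$. In every round the colour of $(x,y)$ determines that of $(y,x)$. So $\cA$ is closed under products, transposes and entrywise products. It contains $B,R,L,S$ and the identity $I$, and therefore the lift of each of its low matrices.

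The \emph{table} of $\cP$ consists of $n$, the numbers $\gamma_{ij}^l$, and the initial colour of each class. We represent elements of $\cA$ by their coordinates in the basis $A_1,\dots,A_d$. The table gives the coordinates of $B,R,R^T,L,S$, and shows which $A_i$ are low and which are diagonal. It thus allows us to compute products and lifts in polynomial time.

\begin{lem}\label{lem:table}
For a suitable numbering of the classes, the table is definable on the number sort by $\FPC$-formulas with $O(k)$ variables.
\end{lem}

\begin{proof}
This is the usual ordering of colours~\cite{Otto}. Represent the elements of $\Omega$ by tuples of length $O(k)$, modulo the order of the factors in a monomial. The initial colours are bit strings read off from the input, and we order them lexicographically. In each round, order the new colours first by the old colour and then lexicographically by the list of counts. A fixed formula with counting terms defines this order from the previous one, and strict inequalities between pairs are never lost. So the final order is an inflationary fixed point using a constant number of variables over $\Omega$. Number the classes in this order. The entries of the table are then obtained by counting.
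\end{proof}

For $u\in\QQ^\Omega$, let $\widehat u\in\cA$ be obtained from $uu^T$ by replacing each entry by the mean over its colour class. With the inner product $\langle Y,Z\rangle=\operatorname{tr}(Y^TZ)$ we have
\begin{equation}\label{eq:avg}
\langle Y,\widehat u\rangle=\langle Y,uu^T\rangle=u^TYu\qquad\text{for all }Y\in\cA,
\end{equation}
because $Y$ is constant on each class. A \emph{right ideal} is a subspace $J\subseteq\cA$ with $J\cA\subseteq J$. We write $\col(J)$ for the span of all columns of all matrices in $J$.

\begin{lem}[Averaging]\label{lem:avg}
For every right ideal $J$ and every $u\in\QQ^\Omega$, we have $u\in\col(J)$ if, and only if, $\widehat u\in J$.
\end{lem}

\begin{proof}
Let $J^\perp$ be the orthogonal complement of $J$ in $\cA$. For $A\in J$ and $Y\in J^\perp$ we have $\|A^TY\|^2=\langle Y,A(A^TY)\rangle=0$, so $A^TY=0$.

If $u\in\col(J)$, it follows that $u^TY=0$ for all $Y\in J^\perp$. By~\eqref{eq:avg}, $\widehat u$ is orthogonal to $J^\perp$, so $\widehat u\in J$.

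Conversely, let $\widehat u\in J$, and write $I=A+Y$ with $A\in J$ and $Y\in J^\perp$. Then $Y=(A+Y)^TY=Y^TY$, and so $\|Yu\|^2=u^TYu=\langle Y,\widehat u\rangle=0$. Hence $u=Au\in\col(J)$.
\end{proof}

\subsection{Defining Monomial-PC Refutations in FPC}
Figure~\ref{fig:search} shows the procedure behind all our upper bounds. The three calculi will differ in the selection made in step~3.

\begin{figure}[ht]
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Input:} the table of $\cP$.
\begin{enumerate}
\item[1.] Set $\cG:=\{B\}$.
\item[2.] Compute the right ideal $J=\operatorname{span}\{GA_i: G\in\cG,\ i\le d\}$ and its subspace $W$ of low matrices.
\item[3.] Select a set $\cC\subseteq W$ of at most $d$ matrices.
\item[4.] If $\Lift(C)\notin J$ for some $C\in\cC$, add all such lifts to $\cG$ and go to step~2.
\item[5.] Accept if $\widehat 1\in J$, and reject otherwise.
\end{enumerate}
\end{minipage}}
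\caption{Proof search in the coherent algebra}\label{fig:search}
\end{figure}

In step~5, $1$ is the constant polynomial. The pair $(1,1)$ forms a colour class of its own, which the table identifies, and $\widehat1$ is its matrix. Every return to step~2 increases $\dim J$, so there are at most $d+1$ rounds. Throughout, $\col(J)$ is the span of the columns of the matrices in $\cG$. By Lemma~\ref{lem:avg}, the procedure accepts exactly if $1\in\col(J)$ at termination.

\begin{lem}\label{lem:closed}
At termination, let $u\in\col(J)$ have degree less than $k$. Then $\widehat u\in W$. If moreover $\widehat u\in\operatorname{span}\cC$, then $Xu\in\col(J)$ for every variable $X$.
\end{lem}

\begin{proof}
The matrix $\widehat u$ is low because colours record degrees, and it lies in $J$ by Lemma~\ref{lem:avg}. For the second claim, apply Lemma~\ref{lem:avg} to the right ideal generated by $\cC$. It shows that $u$ is a linear combination of columns of matrices $C\in\cC$. By~\eqref{eq:lift}, $Xu$ is a linear combination of columns of their lifts, and these lifts belong to $J$.
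\end{proof}

\begin{thm}\label{thm:monupper}
The class $\monPC_k$ is definable in $\FPC$.
\end{thm}

\begin{proof}
In step~3, \emph{select the diagonal matrices $A_i$ that lie in $W$}. Their non-zero columns are monomials in $\col(J)$ of degree less than $k$. By~\eqref{eq:lift} and induction on the rounds, every element of $\col(J)$ is therefore derivable in $\monPC_k$.

Conversely, the final space $\col(J)$ contains all multiples $mp$ of axioms up to degree $k$. If it contains a monomial $u\in M_<$, then $\widehat u\in W$ is a non-zero multiple of a diagonal $A_i$. This $A_i$ is selected, so $Xu\in\col(J)$ by Lemma~\ref{lem:closed}. Hence $\col(J)$ contains every derivable polynomial, and the procedure decides $\monPC_k$.

Each member of $\cG$ is $B$ or the lift of some $A_i$, so its coordinates have polynomial length. With Gaussian elimination, the procedure runs in time polynomial in the size of the table. Now apply Lemma~\ref{lem:table} and~(F1).
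\end{proof}

\subsection{Simulating FPC in the Monomial-PC}
A \emph{counting circuit} of fan-in $D\ge1$ is a directed acyclic graph in which every gate $v$ has a set $\inp(v)$ of at most $D$ inputs and a set $F_v\subseteq\{0,\dots,D\}$. Inductively, let $c(v)$ be the number of true inputs of $v$, and call $v$ \emph{true} if $c(v)\in F_v$. We write $[v]\in\{0,1\}$ for its truth value. The following unfolding is standard, and we include it for completeness.

\begin{lem}\label{lem:circuit}
For every $\FPC$-sentence $\varphi$ there is an $\FOp$-interpretation that defines in each structure $\fA$ a counting circuit with a non-empty set of output gates, each of which is true exactly if $\fA\models\varphi$.
\end{lem}

\begin{proof}
We may assume $|\fA|\ge2$, since the finitely many smaller structures can be treated by a first-order case distinction. Name the values of numeric terms by quantified variables. Then $\varphi$ is built from atoms by $\neg$, $\vee$, $\exists$, formulas $\#x\,\eta=\nu$ and formulas $[\mathbf{ifp}\,U\bar x.\,\vartheta_U](\bar y)$. Here $\nu$ is a variable, and all arguments $\bar y$ of $U$ and of its operator are variables with the ranges of $\bar x$. Rename variables so that none is bound twice.

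Let $D=|\fA|^q$, for a fixed $q\ge1$, bound the number of values of every variable and of every such tuple $\bar x$. The stages of $U$ satisfy $U^j=\bigcup_{i<j}\{\bar a:\vartheta_U(U^i,\bar a)\}$, and $U^D$ is the fixed point.

The gates are the pairs $(\psi,s)$, where $\psi$ is an occurrence of a subformula, and $s$ assigns a value to every first-order variable and a number in $\{0,\dots,D\}$ to every fixed-point variable. The outputs are the gates $(\varphi,s)$.
\[
\begin{array}{l|l|l}
\psi&\text{inputs of }(\psi,s)&F_{(\psi,s)}\\\hline
\neg\eta&(\eta,s)&\{0\}\\
\eta\vee\eta'&(\eta,s),\ (\eta',s)&\{1,\dots,D\}\\
\exists x\,\eta&(\eta,s[x\mapsto a])\text{ for all }a&\{1,\dots,D\}\\
\#x\,\eta=\nu&(\eta,s[x\mapsto a])\text{ for all }a&\{s(\nu)\}\\
{[\mathbf{ifp}\,U\bar x.\,\vartheta_U](\bar y)}&(\vartheta_U,s[\bar x\mapsto s(\bar y),U\mapsto i])\text{ for }i<D&\{1,\dots,D\}\\
U\bar y&(\vartheta_U,s[\bar x\mapsto s(\bar y),U\mapsto i])\text{ for }i<s(U)&\{1,\dots,D\}\\
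\text{other atom}&\text{none}&\{0\}\text{ if true, else }\emptyset
\end{array}
\]
This is an $\FOp$-definition on tuples of fixed length.

To see that the graph is acyclic, list the numbers $s(U)$ for the operators enclosing $\psi$, outermost first. Pad the list with $\infty$ to a fixed length and append the length of $\psi$. Passing to an input decreases this list lexicographically. By induction, $(\psi,s)$ is true exactly if $\psi$ holds under $s$ when each enclosing $U$ is read as $U^{s(U)}$. Here we use that no variable is bound twice, so that the parameters of $U$ do not change within its scope.
\end{proof}

\begin{thm}\label{thm:lower}
For every $\FPC$-sentence $\varphi$ there is an $\FOp$-interpretation that defines in each structure $\fA$ a system with the following properties. If $\fA\not\models\varphi$, it is satisfiable. If $\fA\models\varphi$, it has a $\monPC_2$-refutation which is also a $\PC_{2,1}$-refutation.
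\end{thm}

\begin{proof}
Take the circuit of Lemma~\ref{lem:circuit}. For each gate $v$ and $0\le j\le D$ introduce a variable $Y_{v,j}$, meaning $c(v)=j$, and abbreviate $T_v=\sum_{j\in F_v}Y_{v,j}$. Besides the Boolean axioms we take, for all $v$ and $j$,
\begin{equation}\label{eq:gate}
\sum_{i=0}^{D}Y_{v,i}-1\qquad\text{and}\qquad Y_{v,j}\Bigl(\sum_{u\in\inp(v)}T_u-j\Bigr),
\end{equation}
and we add $T_o$ for every output $o$. This system is $\FOp$-definable, since the bits of $j$ are first-order definable from addition and multiplication~\cite{Immerman}. If the outputs are false, the intended assignment satisfies it.

We claim that $\monPC_2$ derives the monomial $Y_{v,j}$ whenever $j\ne c(v)$. Assume this for all inputs $u$ of $v$. We have
\begin{equation}\label{eq:value}
T_u-[u]=\begin{cases}
\sum_{i\in F_u}Y_{u,i}&\text{if $u$ is false},\\[2pt]
\bigl(\sum_iY_{u,i}-1\bigr)-\sum_{i\notin F_u}Y_{u,i}&\text{if $u$ is true}.
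\end{cases}
\end{equation}
In either case the right-hand side is a combination of axioms and derived monomials. Each of these may be multiplied by $Y_{v,j}$, so $Y_{v,j}(T_u-[u])$ is derivable. Subtracting these polynomials from the second axiom in~\eqref{eq:gate} leaves $(c(v)-j)Y_{v,j}$, which proves the claim.

If an output $o$ is true, then~\eqref{eq:value} derives $T_o-1$, and with the axiom $T_o$ we obtain~$1$. All numbers used are integers of absolute value at most $D<n$, or reciprocals of such integers.
\end{proof}

Theorems~\ref{thm:monupper} and~\ref{thm:lower}, together with (F3) and the soundness of the calculus, give the first part of~\eqref{eq:main}.

\begin{thm}\label{thm:mon}
For every $k\ge2$, $\FOp(\monPC_k)=\FPC$.
\end{thm}

\section{Definability of Refutations in the Full Polynomial Calculus}\label{sec:full}

\subsection{Unrestricted Coefficients}\label{sec:unres}
The rest of~\eqref{eq:main} needs no further preparation.

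\begin{thm}\label{thm:pc}
For every $k\ge2$, the class $\PC_k$ is definable in $\Cinf{O(k)}$, and
\[
\FOp(\monPC_k)=\FPC\le\FOp(\PC_k)<\Cinf{\omega}.
\]
\end{thm}

\begin{proof}
In step~3, \emph{select a basis of $W$}, say the one in reduced echelon form. By~\eqref{eq:lift}, every element of $\col(J)$ is derivable in $\PC_k$. By Lemma~\ref{lem:closed}, the final space $\col(J)$ is closed under the multiplication rule. So the procedure decides $\PC_k$ from the table alone. By Lemma~\ref{lem:table} and (F2), there is an $\ell=O(k)$ such that $\Cinf{\ell}$-equivalent systems have the same table. By (F2) again, $\PC_k$ is definable in $\Cinf{\ell}$.

The equality is Theorem~\ref{thm:mon}, and the two inclusions follow from Theorem~\ref{thm:lower} and~(F3). The last one is strict because every class definable in $\FOp(\PC_k)$ is decidable, whereas $\Cinf{\omega}$ defines every set of cardinalities.
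\end{proof}

\subsection{An Exact Bound on the Coefficients Is Not Definable}
The argument for~\eqref{eq:bits} in~\cite{GGPP} runs a closure procedure and aborts when its numbers become too long. These numbers need not be the coefficients of the most economical refutation, so the test need not decide $\PC_{k,b}$. In fact, no other $\FPC$-sentence decides it either.

\begin{thm}\label{thm:false}
For $k\ge2$ and $b\ge1$, the class $\PC_{k,b}$ is not definable in $\Cinf{\omega}$. In particular, $\FOp(\PC_{k,b})\ne\FPC$.
\end{thm}

\begin{proof}
Solvability of systems $\cE$ of linear equations over $\ZZ/2\ZZ$, with at most three variables per equation, is not definable in $\Cinf{\omega}$~\cite{ABD}. By (F3), it suffices to reduce this problem to $\PC_{k,b}$ by an $\FPC$-interpretation.

Take an unknown $c_0$, and unknowns $c_j,c_{j'}$ for every variable or equation $j$ of $\cE$. Let $Hc=0$ be the homogeneous system over $\QQ$ consisting of
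\[
c_{j'}=2c_j-c_0\quad\text{for all }j,\qquad
\sum_{x\in e}c_x=2c_e+\beta_ec_0\quad\text{for all equations }e,
\]
where $e$ reads $\sum_{x\in e}x=\beta_e$ with $\beta_e\in\{0,1\}$. A solution of $\cE$ extends to a $\{0,\pm1\}$-solution of $Hc=0$ with $c_0=1$. Conversely, a $\{0,\pm1\}$-solution with $c_0=0$ is zero, by the first group of equations. So any non-zero $\{0,\pm1\}$-solution reduces modulo~$2$ to a solution of $\cE$.

Our polynomial system has variables $z,z_1,\dots,z_{k-2}$, a variable $w_r$ for each row $r$ of $H$, and variables $y_i,y_i'$ for each column $i$. This determines $n$ and $h=2^{n^b}-1\ge7$. Put $t=z_1\cdots z_{k-2}$. Besides the Boolean axioms we take, for each column $i$,
\[
f_i=t\Bigl(z\sum_rH_{ri}w_r+hy_i+h^{-1}y_i'\Bigr),\qquad
g_i=tzy_i-\delta_{i,0},\qquad g_i'=tzy_i',
\]
where $\delta$ is the Kronecker symbol. As $h$ is a string of $n^b$ ones, this system is $\FPC$-definable from $\cE$.

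Suppose that $\cE$ is solvable, and take a $\{0,\pm1\}$-solution $c$ with $c_0=1$. Then
\[
\sum_ic_if_i=t\sum_ic_i(hy_i+h^{-1}y_i')
\]
has degree $k-1$. Multiply it by $z$ and subtract all $c_ihg_i$ and $c_ih^{-1}g_i'$. This leaves $h$, and so we derive~$1$. Every number used is $\pm h$, $\pm h^{-1}$, or an integer of absolute value at most~$6$. Hence we have a $\PC_{k,b}$-refutation.

Suppose now that $\cE$ is unsolvable. Let $V$ be the span of the polynomials $f_i,g_i,g_i'$, and let $\ml(f)$ be the result of replacing every positive exponent in $f$ by~$1$. We claim that
\begin{equation}\label{eq:stuck}
\text{if $f$ has admissible coefficients, $\deg f<k$ and $\ml(f)\in V$, then $\ml(f)=0$.}
\end{equation}
Indeed, comparing terms of degree $k$ gives $\ml(f)=\sum_ic_if_i$ with $Hc=0$. The monomials $ty_i$ and $ty_i'$ have degree $k-1$, so they have the same coefficients in $f$ as in $\ml(f)$, namely $c_ih$ and $c_i/h$. A non-zero admissible number has absolute value between $1/h$ and $h$. Thus $c_i\in\{0,\pm1\}$ for all $i$, which forces $c=0$ and proves~\eqref{eq:stuck}.

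By induction, every line $f$ of a $\PC_{k,b}$-derivation satisfies $\ml(f)\in V$. This is clear for axioms and linear combinations. The premise $f$ of a multiplication has degree less than $k$, so $\ml(f)=0$ by~\eqref{eq:stuck}, and hence $\ml(Xf)=0$. Applying~\eqref{eq:stuck} once more, we see that $1$ is never derived.
\end{proof}

\subsection{Polynomially Bounded Coefficients and FPC}
The counterexample exploits the exact value of the bound. With a polynomial gap, the characterisation intended in~\eqref{eq:bits} can be recovered.

\begin{thm}\label{thm:gap}
For all $k\ge2$ and $b\ge1$ there are a constant $b'$ and an $\FPC$-definable class $\cK$ with $\PC_{k,b}\subseteq\cK\subseteq\PC_{k,b'}$. Moreover, $\FOp(\cK)=\FPC\le\FOp(\PC_{k,b})$.
\end{thm}

We shall select only the short vectors of $W$, using a standard consequence of lattice basis reduction.

\begin{lem}\label{lem:lll}
Given a spanning set of a subspace $W\subseteq\QQ^e$ and an integer $\rho$ in binary, one can compute in polynomial time at most $e$ integer vectors in $W$, of norm at most $2^e\rho$, whose span contains every integer vector in $W$ of norm at most $\rho$.
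\end{lem}

\begin{proof}
A basis of the lattice $W\cap\ZZ^e$ can be computed in polynomial time \cite[Chapter~5]{Schrijver}. The algorithm of \cite[Section~1]{LLL} turns it, in polynomial time, into a basis $v_1,\dots,v_r$ whose Gram--Schmidt vectors $v_j^*$ satisfy $\|v_i\|^2\le2^{j-1}\|v_j^*\|^2$ for $i\le j$. Output $v_1,\dots,v_j$ for the last $j$ with $\|v_j^*\|\le\rho$, or nothing if there is no such $j$. A lattice vector whose last non-zero coefficient belongs to $v_i$ has norm at least $\|v_i^*\|$. So all lattice vectors of norm at most $\rho$ lie in the span of the output.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
First delete all axioms with an inadmissible coefficient. They occur in no $\PC_{k,b}$-derivation, and the deletion is $\FPC$-definable by~(F1). Put $\mu=|M|$ and $\rho=\mu\,(\mu^2)!\,h^{2\mu}$. Low matrices in $\cA$ are described by $e\le\mu^2$ coordinates. In step~3, \emph{select the vectors given by Lemma~\ref{lem:lll} for $W$ and $\rho$}. Let $\cK$ be the class of accepted systems.

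The selected matrices have entries of $n^{O(1)}$ bits, with a bound independent of the round. By~\eqref{eq:lift}, so do all members of $\cG$. The procedure therefore runs in polynomial time, and $\cK$ is $\FPC$-definable by Lemma~\ref{lem:table} and~(F1).

At termination, let $u\in\col(J)$ have degree less than $k$ and admissible coefficients. Clearing denominators gives an integer vector $v$ with entries of absolute value at most $h^\mu$. Colour classes within $M_<\times M_<$ have at most $\mu^2$ elements, so the coordinates of $(\mu^2)!\,\widehat v\in W$ form an integer vector of norm at most $\rho$. Thus $\widehat u\in\operatorname{span}\cC$, and $Xu\in\col(J)$ by Lemma~\ref{lem:closed}. By induction, $\col(J)$ contains every line of every $\PC_{k,b}$-derivation. This shows $\PC_{k,b}\subseteq\cK$.

Conversely, consider an accepting run. Each column of a selected matrix, and finally the polynomial $1$, lies in the span of the columns of the current members of $\cG$. All these vectors have entries of $n^{O(1)}$ bits. By Cramer's rule, each required linear combination can be formed from at most $\mu$ columns, with scalars and partial sums of $n^{O(1)}$ bits. Multiplication by a variable does not change coefficients. Round by round, we obtain a $\PC_{k,b'}$-refutation, where $b'$ depends only on $k$ and $b$.

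The last assertion follows from (F3) and Theorem~\ref{thm:lower}, since both $\cK$ and $\PC_{k,b}$ include $\PC_{2,1}$ and contain only unsatisfiable systems.
\end{proof}

\section{Discussion}

In our upper bounds, logic is needed only to order the Weisfeiler--Leman colours. The field enters through the fact that a sum of squares vanishes only if all its terms do, so Lemma~\ref{lem:avg} does not carry over to finite fields.

The lower bounds over $\QQ$ in~\cite{GGPP}, and the comparison made there between the monomial and the full calculus on graph isomorphism, use the $\Cinf{O(k)}$-definability of $\PC_k$ and not~\eqref{eq:bits}. They are unaffected by Theorem~\ref{thm:false}.

We leave open the question from~\cite{GGPP} whether $\PC_k$ itself is definable in $\FPC$. Hakoniemi~\cite{Hakoniemi} showed that degree-$2$ refutations can require exponentially many bits, so Theorem~\ref{thm:gap} does not answer it. By Lemma~\ref{lem:table}, it would suffice to determine in polynomial time, from the table, the outcome of the procedure in Theorem~\ref{thm:pc}.

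\end{document}
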